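\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Heat-conducting bipolar gases with large data]{Global well-posedness for heat-conducting bipolar gases with large data and discontinuous densities}
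\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier-Stokes-Fourier system; bipolar fluid; hyperviscosity; ideal gas; global regularity; discontinuous density.}

\begin{abstract}
We study an ideal heat-conducting gas with linear bipolar (second-gradient) viscosity on the three-dimensional torus. This is the Navier-Stokes-Fourier system with a fourth-order viscous term and the corresponding viscous heating. We prove that smooth data of arbitrary size, with positive density and temperature, generate global smooth solutions, for every adiabatic exponent and every isotropic elliptic hyperstress. Global existence and uniqueness also hold when the initial density is only bounded from above and from below. Earlier large data results for linear multipolar gases required viscous stresses of higher order.

Both the mass and the energy are critical for the problem. The proof splits off the part of the velocity driven by the pressure, and shows that the work of the pressure dissipates the Coulomb energy of the pressure faster than viscous heating can restore it. Uniqueness is obtained in Lagrangian coordinates.
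\end{abstract}

\maketitle

\section{Introduction and main result}

This paper is about the global regularity of three-dimensional flows of a \emph{bipolar ideal gas}, that is, a compressible and heat-conducting gas whose viscous dissipation depends on the first two gradients of the velocity. No smallness or symmetry is imposed on the data.

\subsection{The system of equations}

We work on the torus $\T^3=\R^3/\mathbb Z^3$. The unknowns are the density $\rho>0$, the velocity $u\in\R^3$ and the temperature $\theta>0$. They solve
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\mc Lu+\nabla P=0,\\
&c_v\big(\partial_t(\rho\theta)+\dv(\rho\theta u)\big)+P\dv u-\kappa\Delta\theta=\Phi(u),
\end{aligned}\right.
\qquad\qquad P=R\rho\theta,
\end{equation}
with $(\rho,u,\theta)_{|t=0}=(\rho_0,u_0,\theta_0)$. Here $R$, $c_v$ and $\kappa$ are arbitrary positive constants. In particular, the adiabatic exponent $\gamma=1+R/c_v$ is any number larger than $1$.

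The viscous force and the viscous heating derive from one dissipation function,
\[
\Phi(u)=Q_1(\nabla u)+Q_2(\nabla^2u).
\]
The first term is the Newtonian one: with $\D u$ the symmetric gradient of $u$,
\[
Q_1(\nabla u)=2\mu_1|\D u|^2+\lambda_1(\dv u)^2,\qquad \mu_1\ge0,\quad 2\mu_1+3\lambda_1\ge0 .
\]
The second one is a quadratic form, with constant coefficients, on the tensors $T=(T^i_{jk})$ which are symmetric in $j,k$. We assume that
\begin{equation}\label{hyp:Q}
Q_2\ge0,\qquad Q_2\text{ is invariant under }O(3),\qquad Q_2(\eta\otimes\xi\otimes\xi)>0\ \text{ for all }\xi,\eta\neq0 .
\end{equation}
These conditions express the second law of thermodynamics, isotropy and ellipticity. Writing $Q_j(\cdot,\cdot)$ for the associated symmetric bilinear forms, we set $\mc L=\mc L_1+\mc L_2$, where
\[
\int\mc L_ju\cdot z=\int Q_j(\nabla^ju,\nabla^jz)\qquad\text{for all smooth }z .
\]
By Appendix \ref{app}, there are $\mu,\nu>0$ such that
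\begin{equation}\label{eq:L2}
\mc L_2=\mu\,\Delta^2+(\nu-\mu)\,\Delta\nabla\dv .
\end{equation}
The usual bipolar law $Q_2=2\mu|\nabla\D u|^2+\lambda|\nabla\dv u|^2$, with $\mu>0$ and $2\mu+3\lambda\ge0$, satisfies \eqref{hyp:Q}. So do the hyperviscous laws $Q_2=\mu|\nabla^2u|^2$ and $Q_2=\mu|\Delta u|^2$.

We denote the total mass, energy and entropy by
\begin{equation}\label{def:MES}
M=\int\rho,\qquad E=\int\Big(\frac12\rho|u|^2+c_v\rho\theta\Big),\qquad S=\int\rho\,\big(c_v\log\theta-R\log\rho\big).
\end{equation}

\subsection{Overview of the literature}

For the Newtonian ideal gas ($Q_2=0$), global smooth solutions exist in one space dimension, by Kazhikhov and Shelukhin \cite{KS}, and near equilibrium, by Matsumura and Nishida \cite{MN}. Hoff \cite{H97} constructed discontinuous solutions of small energy. Fanelli and Mart\'inez-Martini \cite{FM} recently obtained local existence and uniqueness for densities with small jumps across regular interfaces. Feireisl's theory of large weak solutions \cite{F} requires a modification of the pressure law at high densities. In three dimensions, Newtonian viscosity does not prevent singularities: Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed imploding isentropic flows, and implosion for the full system is the subject of the preprint \cite{Imp}.

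Fluids whose stress depends on higher gradients of the velocity go back to Green and Rivlin \cite{GR} and to Bleustein and Green \cite{BG}; see also Fried and Gurtin \cite{FG}. Ne\v cas and \v Silhav\'y \cite{NS} developed the thermodynamics of \emph{$k$-polar} fluids, in which the dissipation involves $\nabla u,\dots,\nabla^ku$. In the incompressible case the first step of this hierarchy, $k=2$, already gives global regularity; see J.-L. Lions \cite{L} and the monograph \cite{BB}.

In the compressible case, Ne\v cas, Novotn\'y and \v Silhav\'y constructed global solutions with large data, in bounded domains, for the ideal heat-conducting multipolar gas \cite{NNS1,NNS3} and for the isothermal one \cite{NNS2}. Their theory applies when $k$ is large enough (see also \cite[Section 5.2]{FGSW}). It controls the density along characteristics by means of the embedding $H^k\subset W^{1,\infty}$, which in three dimensions requires $k\ge3$. For $k=2$, Matu\v s\r u-Ne\v casov\'a and Medvi\v dov\'a \cite{MM} treated barotropic fluids with non-Newtonian stresses. To our knowledge, global regularity has remained open for the ideal heat-conducting gas with linear bipolar viscosity.

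\subsection{Goal of the study}

We settle this case in the periodic setting. Three obstacles have to be overcome.

First, $H^2(\T^3)$ does not embed in $W^{1,\infty}$, so the dissipation does not control the density. Second, the dissipation itself is not controlled by the energy: the dissipated kinetic energy turns into pressure, which does work on the gas again. The entropy balance only bounds the integral of $\Phi/\theta$. Third, the problem is critical. Up to the lower order terms $\mc L_1u$, $Q_1(\nabla u)$ and $\kappa\Delta\theta$, system \eqref{eq:sys} is invariant under
\[
(\rho,u,\theta)(t,x)\longmapsto(\ell^3\rho,\,u,\,\theta)(\ell t,\ell x),
\]
and this scaling preserves both the mass and the energy. The entropy prevents the mass from concentrating, by a logarithmic margin. It gives no such information on the energy, which may be carried by a very small and very hot portion of the gas.

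\subsection{Main result}

For $T>0$ we write $L^p_T(B)=L^p(0,T;B)$. We consider solutions with $\rho,\theta>0$ and
\begin{equation}\label{class}
\begin{gathered}
\rho,\ \rho^{-1},\ \theta^{-1}\in L^\infty_T(L^\infty),\qquad u\in L^\infty_T(H^2)\cap L^2_T(W^{3,6}),\\
\theta\in L^\infty_T(H^1)\cap L^2_T(H^2),\qquad \partial_tu,\ \partial_t\theta\in L^2_T(L^2).
\end{gathered}
\end{equation}
The equations are understood in the sense of distributions. In this class $u$ and $\theta$ are continuous in time with values in $L^2$, and $\rho$ with values in $H^{-1}$, which gives a meaning to the initial conditions.

\begin{thm}\label{th:main}
Let $R,c_v,\kappa>0$ and assume \eqref{hyp:Q}. Take an initial datum with $\rho_0,\theta_0>0$ and
\begin{equation}\label{hyp:data}
\rho_0,\ \rho_0^{-1},\ \theta_0^{-1}\in L^\infty(\T^3),\qquad u_0\in H^2(\T^3),\qquad\theta_0\in H^1(\T^3).
\end{equation}

\noindent\textsc{Existence.} System \eqref{eq:sys} has a solution on $\R_+\times\T^3$ which satisfies \eqref{class} for every $T>0$. Moreover,
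\begin{equation}\label{est:universal}
\|u(t)\|_{H^2}^2+\int\rho\,\theta^{3/2}(t)\le C\Big(1+\frac1t\Big)\qquad\text{for all }t>0,
\end{equation}
where $C$ depends only on the coefficients of the system and on the initial values of $M$, $E$ and $S$.

\smallskip
\noindent\textsc{Uniqueness.} For every $T>0$, this is the only solution on $[0,T]$ in the class \eqref{class}.

\smallskip
\noindent\textsc{Regularity.} If the initial datum is $C^\infty$, then the solution is $C^\infty$ on $[0,\infty)\times\T^3$.
\end{thm}

\begin{rmk}
The density may have jumps of any size across any set. Since $W^{3,6}\subset C^{2,1/2}$, the flow $\psi(t)$ of $u$ is a $C^{2,1/2}$ diffeomorphism, and $\rho(t,\psi(t))\det D\psi(t)=\rho_0$. Hence a jump across a surface of class $C^{2,\alpha}$, with $0<\alpha\le1/2$, remains a jump across a surface of the same class for all times.
\end{rmk}

\begin{rmk}
The form $Q_2$ may be arbitrarily small compared with $Q_1$, although the estimates are not uniform as $Q_2\to0$. The theorem does not cover physical boundaries, initial vacuum or variable coefficients.
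\end{rmk}

\subsection{Strategy of the proof}

We write $u=v+w$, where $v$ is the gradient field solving $\mc L_2v+\nabla P=0$, and we compute $\partial_tv$ from the equation of the pressure. The field $w$ is the analogue of the effective velocity of the Newtonian theory. That device originates in Hoff's effective viscous flux \cite{H95}; it was developed in \cite{Ha,DFP} and, for heat-conducting fluids, in \cite{FM}. Testing the momentum equation with the material derivative of $u$ is also due to Hoff \cite{H95,H97}.

The field $w$ is driven by inertia. Because the mass cannot concentrate, its critical norms come with a small factor (Lemma \ref{l:static}). There is no such smallness for $v$, and here we use a sign. Let $\vphi$ be the Newtonian potential of the pressure and consider the Coulomb energy $Z=\int P\vphi$. Up to lower order terms and terms involving $w$, four effects act on $Z$.
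\begin{itemize}
\item Transport by $v$ decreases $Z$, since $v$ is essentially a positive multiple of $\nabla(|x|*P)$, hence monotone. The symmetrization behind this is familiar from interaction Morawetz estimates \cite{CKSTT}.
\item Heat conduction decreases $Z$, since $\vphi$ is essentially superharmonic.
\item The work of the pressure decreases $Z$ at the rate $2(\gamma-1)\int P\vphi^2$.
\item Viscous heating increases $Z$, but by at most $17/24$ of that rate (Lemma \ref{l:key}).
\end{itemize}
The last point is the heart of the matter. It produces a damping of order $Z^2$, which replaces the missing bound on the dissipation. The conduction term in $\partial_tv$ is then handled by an estimate for $\int\rho\theta^{3/2}$, based on a Hardy inequality whose weight is built from $\vphi$ (Lemma \ref{l:weight}). Altogether we obtain a Riccati inequality $\mc E'+c\,\mc E^2\le C$ for a subcritical functional $\mc E$. Uniqueness follows from an $L^2$ estimate in Lagrangian coordinates, as in \cite{H06,DFP,FM}.

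\subsection*{Outline of the paper}
Section \ref{s:tools} contains the inequalities for $v$ and $w$ which do not involve time. The \emph{a priori} estimates are proved in Section \ref{s:apriori}. Solutions are constructed in Section \ref{s:exist}, and uniqueness is proved in Section \ref{s:unique}. Appendix \ref{app} records the consequences of isotropy.

\section{Potential theory toolbox}\label{s:tools}

Dividing $\rho$, $\kappa$, $Q_1$ and $Q_2$ by $\nu$ preserves the form of \eqref{eq:sys}. We therefore assume from now on that
\[
\nu=1 .
\]
We write $\mean g=\int g$ for the mean value. A point of $\T^3$ is identified with its representative $x\in[-1/2,1/2)^3$, and $|x|$ is the Euclidean norm of the latter. Tensors carry the Euclidean norm, and repeated indices are summed. We shall use the Hardy inequality
\begin{equation}\label{Hardy}
\sup_{y\in\T^3}\int\frac{|g(x)|^2}{|x-y|^2}\dd x\lesssim\|g\|_{H^1}^2 .
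\end{equation}

\subsection{The velocity generated by a positive pressure}

Let $K$ solve $-\Delta K=\delta_0-1$ on $\T^3$. This function is even and bounded from below, and we choose the additive constant so that $K\ge1$. Let $G$ solve $\Delta G=K-\mean K$. Both kernels are smooth away from the origin. Since $\Delta|x|=2/|x|$, elliptic regularity shows that $K-(4\pi|x|)^{-1}$ and $G-|x|/(8\pi)$ are smooth near the origin. Thus $\nabla G$ is bounded and, with $\omega=x/|x|$,
\begin{equation}\label{kernels}
K=\frac1{4\pi|x|}+O(1),\qquad\nabla K=-\frac{x}{4\pi|x|^3}+O(1),\qquad\nabla^2G=\frac{\Id-\omega\otimes\omega}{8\pi|x|}+O(1).
\end{equation}
In particular $|x|^{-1}+|\nabla^2G|\lesssim K$, and $-C\,\Id\le\nabla^2G\le(K/2+C)\,\Id$ as symmetric matrices.

In this subsection and the next one, $P$ is a smooth positive function, and the constants may depend on an upper bound for $\mean P$. We set
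\begin{equation}\label{def:v}
\vphi=K*P,\qquad v=\nabla G*P,\qquad Z=\int P\vphi,\qquad J=\int P\vphi^2 .
\end{equation}
By construction and by \eqref{eq:L2},
\begin{equation}\label{eq:v}
-\Delta\vphi=P-\mean P,\qquad\dv v=\vphi-\mean\vphi,\qquad\Delta v=\nabla\vphi,\qquad\mc L_2v+\nabla P=0 .
\end{equation}

\begin{lemma}\label{l:basic}
One has $\mean P\le\vphi$, $\mean\vphi\lesssim1$ and
\begin{gather}
|v|\lesssim1,\qquad|\nabla v|\lesssim\vphi,\qquad-C\,\Id\le\nabla v\le\Big(\frac\vphi2+C\Big)\Id,\label{v:point}\\
\|\nabla^2v\|_{L^2}^2=\|\nabla\vphi\|_{L^2}^2\le Z\lesssim J^{1/2},\qquad\int\vphi|\nabla\vphi|^2\le\frac J2,\label{v:int}\\
\int P|g|\lesssim(1+Z)^{1/2}\|g\|_{H^1}\qquad\text{for all }g\in H^1.\label{P:dual}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds and \eqref{v:point} follow from the properties of the kernels, as $P>0$. Testing the first equation of \eqref{eq:v} with $\vphi$, $\vphi^2$ and $|g|$, we get
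\[
Z=\|\nabla\vphi\|_{L^2}^2+\mean P\mean\vphi,\quad J=2\int\vphi|\nabla\vphi|^2+\mean P\mean{\vphi^2},\quad\int P|g|=\int\nabla\vphi\cdot\nabla|g|+\mean P\mean{|g|}.
\]
It remains to note that $\|\nabla^2v\|_{L^2}=\|\Delta v\|_{L^2}$ and that $Z^2\le\mean P J$.
\end{proof}

\subsection{Two inequalities for the viscous heating}

In the next lemma, what matters is that the coefficient of $J$ is smaller than $1$.

\begin{lemma}\label{l:key}
Under assumption \eqref{hyp:Q}, one has
\[
\int\vphi\,Q_2(\nabla^2v)\le\frac{17}{24}\,J+CZ .
\]
\end{lemma}

\begin{proof}
Since $v$ is a gradient, the tensor $\nabla^2v$ is totally symmetric, and its trace is $\Delta v=\nabla\vphi$. By Lemma \ref{l:iso}, there is $a\in[0,5/2]$ such that
\begin{equation}\label{key:1}
Q_2(\nabla^2v)=|\nabla\vphi|^2+a\,\big(|\nabla^2v|^2-|\nabla\vphi|^2\big).
\end{equation}
From $\Delta v=\nabla\vphi$ we have $|\nabla^2v|^2=\frac12\Delta|\nabla v|^2-\partial_iv^j\,\partial_i\partial_j\vphi$ and
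\[
-\int\vphi\,\partial_iv^j\,\partial_i\partial_j\vphi=\int\partial_iv^j\,\partial_i\vphi\,\partial_j\vphi+\int\vphi|\nabla\vphi|^2 .
\]
Therefore
\begin{equation}\label{key:2}
\int\vphi\big(|\nabla^2v|^2-|\nabla\vphi|^2\big)=-\frac12\int\big(P-\mean P\big)|\nabla v|^2+\int\partial_iv^j\,\partial_i\vphi\,\partial_j\vphi .
\end{equation}
We have $|\nabla v|^2\ge\frac13(\dv v)^2\ge\frac13\vphi^2-C\vphi$, and $\|\nabla v\|_{L^2}^2\lesssim Z$ by the Poincar\'e inequality. So the first term on the right of \eqref{key:2} is at most $-J/6+CZ$. By \eqref{v:point} and \eqref{v:int}, the second one is at most
\[
\int\Big(\frac\vphi2+C\Big)|\nabla\vphi|^2\le\frac J4+CZ .
\]
Hence \eqref{key:2} is bounded from above by $J/12+CZ$. We conclude from \eqref{key:1} and \eqref{v:int}, since $\frac12+\frac52\cdot\frac1{12}=\frac{17}{24}$.
\end{proof}

\begin{lemma}\label{l:weight}
For every smooth function $g\ge0$, one has
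\[
\int g^{2/3}|\nabla^2v|^2\lesssim J^{2/3}\,\|g\|_{H^1}^{2/3}.
\]
\end{lemma}

\begin{proof}
We start with the classical derivation of a Hardy inequality from a positive supersolution. As $\Delta\vphi\le\mean P\le\vphi$, we have $|\nabla\log\vphi|^2\le1-\Delta\log\vphi$. Multiplying by $g^2$, integrating by parts and using the Young inequality, we obtain
\begin{equation}\label{w:1}
\int g^2|\nabla\log\vphi|^2\le2\|g\|_{L^2}^2+4\|\nabla g\|_{L^2}^2 .
\end{equation}
Next, for any smooth $\eta$, two integrations by parts give
\[
\int\eta^2|\nabla^2v|^2=\int\eta^2|\Delta v|^2+2\int\eta\,\partial_j\eta\,\partial_jv\cdot\Delta v-2\int\eta\,\partial_i\eta\,\partial_jv\cdot\partial_i\partial_jv .
\]
Since $\Delta v=\nabla\vphi$ and $|\nabla v|\lesssim\vphi$, it follows that
\[
\int\eta^2|\nabla^2v|^2\lesssim\int\eta^2|\nabla\vphi|^2+\int\vphi^2|\nabla\eta|^2 .
\]
We take $\eta=\vphi^{1/2}$ and use \eqref{v:int}; then we take $\eta=g/\vphi$ and use \eqref{w:1}. This yields
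\[
\int\vphi|\nabla^2v|^2\lesssim J\qquad\text{and}\qquad\int\frac{g^2}{\vphi^2}|\nabla^2v|^2\lesssim\|g\|_{H^1}^2 .
\]
The claim follows from the H\"older inequality, because $g^{2/3}=\vphi^{2/3}(g^2/\vphi^2)^{1/3}$.
\end{proof}

\subsection{The operator $\mc L_2$ with a non-concentrated source}

For a smooth vector field $w$, define
\[
[w]=\|\nabla w\|_{L^\infty}+\sup_{\|g\|_{H^1}\le1}\|g\,\nabla^2w\|_{L^2}.
\]

\begin{lemma}\label{l:ell}
Let $0<\delta<1/4$, $h=\mc L_2w$ and $m_\delta=\sup_x\int_{B(x,\delta)}|h|$. Then
\[
[w]\le C\,\big(m_\delta\|h\|_{L^1}\big)^{1/2}+C_\delta\|\nabla^2w\|_{L^2},
\]
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
In $\R^3$ one has $\Delta^2|x|=-8\pi\delta_0$ and $\Delta|x|^3=12|x|$. Hence the symmetric matrix
\[
\Gamma(x)=-\frac{|x|}{8\pi\mu}\,\Id-\Big(1-\frac1\mu\Big)\frac{\nabla^2|x|^3}{96\pi}
\]
is a fundamental solution of $\mc L_2$. It is homogeneous of degree one. Let $\Gamma_\delta(x)=\chi(x/\delta)\Gamma(x)$, where $\chi\in C_c^\infty(B(0,1))$ equals $1$ near the origin. Then $\Gamma_\delta$ is supported in $B(0,\delta)$, with $|\nabla\Gamma_\delta|\lesssim1$ and $|\nabla^2\Gamma_\delta|\lesssim|x|^{-1}$ uniformly in $\delta$. Moreover, $\mc L_2\Gamma_\delta-\delta_0\Id$ is smooth on $\T^3$. So $w=\Gamma_\delta*h+\sigma_\delta*w$, for a smooth matrix kernel $\sigma_\delta$.

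The second term satisfies $[\sigma_\delta*w]\le C_\delta\|\nabla w\|_{L^2}\le C_\delta\|\nabla^2w\|_{L^2}$. For the first one, we have $|\nabla\Gamma_\delta*h|\lesssim m_\delta\le(m_\delta\|h\|_{L^1})^{1/2}$ and, by the Cauchy-Schwarz inequality,
\[
|\nabla^2\Gamma_\delta*h(x)|^2\lesssim m_\delta\int\frac{|h(y)|}{|x-y|^2}\dd y .
\]
We multiply by $g(x)^2$, integrate in $x$ and apply \eqref{Hardy}.
\end{proof}

\section{A priori estimates}\label{s:apriori}

Throughout this section, $(\rho,u,\theta)$ is a smooth solution of \eqref{eq:sys} on $[0,T^*)\times\T^3$, with $\rho,\theta>0$. We fix $C_0\ge1$ such that, at $t=0$,
\begin{equation}\label{def:C0}
C_0^{-1}\le M\le C_0,\qquad E\le C_0,\qquad S\ge-C_0 .
\end{equation}
Up to and including Subsection \ref{ss:close}, all constants depend only on $C_0$ and on the coefficients of the system, unless a further dependence is displayed. In particular, they do not depend on time or on pointwise bounds for $\rho$ and $\theta$.

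\subsection{Reformulation of the system}

We write $\dot g=\partial_tg+u\cdot\nabla g$. At each time we define $\vphi$, $v$, $Z$ and $J$ by \eqref{def:v}, with $P=R\rho\theta$, and we set
\[
w=u-v .
\]
By \eqref{eq:v}, the momentum and temperature equations become
\begin{gather}
\rho\dot u+\mc L_1u+\mc L_2w=0,\label{eq:w}\\
c_v\rho\dot\theta-\kappa\Delta\theta=\Phi(u)-P\dv u.\label{eq:theta}
\end{gather}
With $\beta=R/c_v=\gamma-1$, the latter can also be written
\begin{equation}\label{eq:P}
\partial_tP+\dv(Pu)=\beta\,\big(\Phi(u)-P\dv u+\kappa\Delta\theta\big).
\end{equation}

\subsection{Main statements}

Besides $Z$, the quantities to be propagated are
\[
Y=\int\big(Q_1(\nabla u)+Q_2(\nabla^2w)\big)\qquad\text{and}\qquad N=\int\rho\,\theta^{3/2}.
\]
Besides $J$, the dissipative terms are
\[
A=\|\sqrt\rho\,\dot u\|_{L^2},\qquad I=\int P\theta,\qquad F=\|f\|_{H^1},\quad\text{where }f=\theta^{3/4}.
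\]
We set
\[
X=1+Y+Z+N,\qquad\mc D=1+A^2+J+I+F^2 .
\]

\begin{prop}\label{p:main}
There are constants $c,C>0$ and $\Lambda\ge1$ such that $\mc E=1+Y+\Lambda Z+N$ satisfies
\begin{equation}\label{Riccati}
\mc E'+c\,\mc D\le C\qquad\text{and}\qquad\mc E^2\le C\,\mc D\qquad\text{on }[0,T^*).
\end{equation}
In addition, \eqref{est:universal} holds on $(0,T^*)$.
\end{prop}

\begin{prop}\label{p:class}
Let $T\le T^*$ be finite. Then all the norms in \eqref{class} are bounded on $[0,T)$, by a constant which depends only on $T$, on the coefficients, and on upper bounds for the norms in \eqref{hyp:data}.
\end{prop}

\subsection{Static estimates}

The mass is conserved. So is the energy, because $\int\mc Lu\cdot u=\int\Phi(u)$. In particular $\mean P\lesssim1$, and the results of Section \ref{s:tools} apply with uniform constants. Dividing \eqref{eq:theta} by $\theta$, we find
\[
S'=\int\Big(\frac{\Phi(u)}\theta+\kappa\frac{|\nabla\theta|^2}{\theta^2}\Big)\ge0 .
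\]
As $\log\theta\le\theta$, this gives $R\int\rho\log\rho\le E-S(0)$. Hence $\int_{\{\rho>L\}}\rho\lesssim1/\log L$ for all $L\ge2$. The choice $L=1/\delta$ yields
\begin{equation}\label{nonconc}
\sup_x\int_{B(x,\delta)}\rho\lesssim\frac1{|\log\delta|}\qquad\text{for }0<\delta<\frac14 .
\end{equation}
We can also fix $L\lesssim1$ such that $\int_{\{\rho\le L\}}\rho\ge M/2$. Then $\frac M2|\mean g|\le\int\rho|g|+L\|g-\mean g\|_{L^1}$ for every $g$, so that
\begin{equation}\label{Poinc}
\|g\|_{H^1}\lesssim\|\nabla g\|_{L^2}+\int\rho|g| .
\end{equation}
By \eqref{eq:L2} and the Plancherel theorem, $\|\nabla^2w\|_{L^2}^2\lesssim Y$. Together with Lemma \ref{l:basic} and \eqref{Poinc}, this gives
\begin{equation}\label{est:X}
\|u\|_{H^2}^2+\|v\|_{H^2}^2+\|w\|_{H^2}^2+\|\vphi\|_{H^1}^2\lesssim X,\qquad\qquad F\lesssim1+\|\nabla f\|_{L^2}.
\end{equation}

\begin{lemma}\label{l:static}
One has $X\lesssim\mc D^{1/2}$. Moreover, the quantity $b=1+[w]$ satisfies
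\begin{equation}\label{est:b}
b\le\veps\,\mc D^{1/2}+C_\veps\qquad\text{for every }\veps>0 .
\end{equation}
\end{lemma}

\begin{proof}
We know that $Z\lesssim J^{1/2}$, and $N^2\le\int\rho\theta\int\rho\theta^2\lesssim I$. Since $|v|\lesssim1$, we have $\|\sqrt\rho\,w\|_{L^2}\lesssim1$. Testing \eqref{eq:w} with $w=u-v$, we get
\[
Y=\int Q_1(\nabla u,\nabla v)-\int\rho\dot u\cdot w\lesssim Y^{1/2}Z^{1/2}+A .
\]
Thus $Y\lesssim Z+A$, and the first claim is proved.

We now apply Lemma \ref{l:ell}, with $h=-\rho\dot u-\mc L_1u$. The Cauchy-Schwarz inequality, \eqref{nonconc} and \eqref{est:X} give
\[
\|h\|_{L^1}\lesssim A+X^{1/2}\lesssim\mc D^{1/2},\qquad m_\delta\lesssim|\log\delta|^{-1/2}A+\delta^{3/2}X^{1/2}\lesssim|\log\delta|^{-1/2}\mc D^{1/2}.
\]
Therefore $b\le C|\log\delta|^{-1/4}\mc D^{1/2}+C_\delta\mc D^{1/4}$. We obtain \eqref{est:b} by choosing $\delta$ small and using the Young inequality.
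\end{proof}

All the error terms below will be bounded by
\[
\mc R=b^{1/3}\,\mc D^{5/6}.
\]
Indeed, since $1\le b\lesssim\mc D^{1/2}$ and $X+F\lesssim\mc D^{1/2}$, one has
\begin{equation}\label{est:R}
1+bX+X^{3/2}+F^{4/3}+F^{2/3}X+(bFX)^{2/3}+F\,(bFX)^{1/3}\lesssim\mc R .
\end{equation}
We record two more consequences of the definition of $b$. By \eqref{v:point}, for all $x,y\in\T^3$ and $z\in\R^3$,
\begin{equation}\label{onesided}
\nabla u(x)\,z\cdot z\ge-Cb\,|z|^2,\qquad\dv u(x)\ge-Cb,\qquad|u(x)-u(y)|\lesssim b .
\end{equation}
By the H\"older inequality,
\begin{equation}\label{est:fw}
\int f^{2/3}|\nabla^2w|^2\le\|f\nabla^2w\|_{L^2}^{2/3}\,\|\nabla^2w\|_{L^2}^{4/3}\lesssim(bFX)^{2/3}.
\end{equation}

\subsection{Estimates for the pressure}

\begin{lemma}\label{l:Z}
One has $Z'+\frac7{12}\beta J+2\beta\kappa I\le C\mc R$.
\end{lemma}

\begin{proof}
Since $K$ is even, $Z'=2\int\vphi\,\partial_tP$. Equation \eqref{eq:P} gives
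\begin{equation}\label{eq:Z}
\frac12Z'=\int Pu\cdot\nabla\vphi+\beta\kappa\int\theta\Delta\vphi-\beta\int P\vphi\dv u+\beta\int\vphi\,\Phi(u).
\end{equation}

\emph{Transport.} Since $\nabla K$ is odd,
\[
\int Pu\cdot\nabla\vphi=\frac12\iint\big(u(y+z)-u(y)\big)\cdot\nabla K(z)\,P(y+z)P(y)\dd y\dd z .
\]
By \eqref{onesided}, we have $(u(y+z)-u(y))\cdot z\ge-Cb|z|^2$ and $|u(y+z)-u(y)|\lesssim b$. Then \eqref{kernels} shows that
\[
\big(u(y+z)-u(y)\big)\cdot\nabla K(z)\le Cb\,\big(|z|^{-1}+1\big)\le Cb\,K(z).
\]
Hence $\int Pu\cdot\nabla\vphi\le CbZ$.

\emph{Conduction.} By \eqref{eq:v},
\[
\int\theta\Delta\vphi=-I+\mean P\int f^{4/3}\le-I+CF^{4/3}.
\]

\emph{Work of the pressure.} As $\dv u=\vphi-\mean\vphi+\dv w$, we have
\[
-\int P\vphi\dv u\le-J+CbZ .
\]

\emph{Viscous heating.} Expanding the quadratic form $Q_2$, we find
\[
\Phi(u)\le Q_2(\nabla^2v)+C|\nabla^2w|\big(|\nabla^2v|+|\nabla^2w|\big)+C|\nabla u|^2 .
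\]
By Lemma \ref{l:key}, the definition of $b$ and \eqref{est:X},
\begin{align*}
\int\vphi\,\Phi(u)&\le\frac{17}{24}J+CZ+C\|\vphi\nabla^2w\|_{L^2}X^{1/2}+C\|\vphi\|_{L^3}\|\nabla u\|_{L^3}^2\\
&\le\frac{17}{24}J+CbX+CX^{3/2}.
\end{align*}
We insert these four bounds in \eqref{eq:Z} and use \eqref{est:R}.
\end{proof}

\subsection{Estimates for the temperature}

\begin{lemma}\label{l:N}
There are constants $c_1,C_1>0$ such that $N'+c_1F^2\le C_1J+C\mc R$.
\end{lemma}

\begin{proof}
We multiply \eqref{eq:theta} by $\theta^{1/2}=f^{2/3}$ and integrate:
\[
\frac{2c_v}3N'+\frac{8\kappa}9\|\nabla f\|_{L^2}^2=\int f^{2/3}\,\Phi(u)-R\int\rho\,\theta^{3/2}\dv u .
\]
By \eqref{onesided}, the last term is at most $CbN$. Since $\Phi(u)\lesssim|\nabla^2v|^2+|\nabla^2w|^2+|\nabla u|^2$, Lemma \ref{l:weight} and \eqref{est:fw} give
\begin{align*}
\int f^{2/3}\,\Phi(u)&\lesssim J^{2/3}F^{2/3}+(bFX)^{2/3}+\|f\|_{L^2}^{2/3}\|\nabla u\|_{L^3}^2\\
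&\lesssim J^{2/3}F^{2/3}+(bFX)^{2/3}+F^{2/3}X .
\end{align*}
By the Young inequality, $J^{2/3}F^{2/3}\le\veps F^2+C_\veps J$. We take $\veps$ small, and conclude with the second bound of \eqref{est:X} and with \eqref{est:R}.
\end{proof}

\subsection{Estimates for the effective velocity}

\begin{lemma}\label{l:Y}
One has $Y'+2A^2\le C\mc R$.
\end{lemma}

\begin{proof}
We test \eqref{eq:w} with $\dot u=\partial_tw+u\cdot\nabla w+\dot v$:
\begin{equation}\label{eq:Y}
\frac12Y'+A^2=-\int\mc L_1u\cdot(u\cdot\nabla u)-\int\mc L_2w\cdot(u\cdot\nabla w)-\int\mc L_2w\cdot\dot v .
\end{equation}
The first integral equals $\int Q_1(\nabla u,\nabla(u\cdot\nabla u))$. Its only term containing $u$ undifferentiated is $\frac12\int u\cdot\nabla Q_1(\nabla u)=-\frac12\int Q_1(\nabla u)\dv u$. So this integral is bounded by $C\|\nabla u\|_{L^3}^3\lesssim X^{3/2}$.

For $z\in\{v,w\}$, define
\[
\mc T(z)=\int\mc L_2w\cdot(u\cdot\nabla z)+\int\mc L_2z\cdot(u\cdot\nabla w).
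\]
We express both integrals through $Q_2$ and use
\[
\nabla^2(u\cdot\nabla z)=u\cdot\nabla\nabla^2z+O\big(|\nabla u||\nabla^2z|+|\nabla^2u||\nabla z|\big),
\]
together with the same formula for $w$. The terms with third derivatives add up to $\int u\cdot\nabla Q_2(\nabla^2w,\nabla^2z)$, which we integrate by parts. By the definition of $b$ and \eqref{est:X}, we obtain
\begin{equation}\label{est:T}
\begin{aligned}
|\mc T(z)|&\lesssim\int|\nabla u||\nabla^2w||\nabla^2z|+\int|\nabla z||\nabla^2w||\nabla^2u|+\int|\nabla w||\nabla^2u||\nabla^2z|\\
&\lesssim b\,\|u\|_{H^2}\|z\|_{H^2}\lesssim bX .
\end{aligned}
\end{equation}
This bounds the second integral in \eqref{eq:Y}, which equals $\mc T(w)/2$.

For the third one, we use $\mc L_2v=-\nabla P$ and \eqref{eq:P}:
\begin{align*}
\int\mc L_2w\cdot(u\cdot\nabla v)&=\mc T(v)-\int P\dv(u\cdot\nabla w),\\
\int\mc L_2w\cdot\partial_tv&=\int\partial_tP\,\dv w\\
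&=\int Pu\cdot\nabla\dv w+\beta\int\big(\Phi(u)-P\dv u\big)\dv w-\beta\kappa\int\nabla\theta\cdot\nabla\dv w .
\end{align*}
The terms $Pu\cdot\nabla\dv w$ cancel in the sum. Therefore
\[
\Big|\int\mc L_2w\cdot\dot v\Big|\lesssim|\mc T(v)|+\|\nabla w\|_{L^\infty}\int\big(P|\nabla u|+\Phi(u)\big)+\int|\nabla\theta||\nabla^2w| .
\]
The first two terms are bounded by $CbX$, thanks to \eqref{est:T}, \eqref{P:dual} and \eqref{est:X}. Finally $|\nabla\theta|=\frac43f^{1/3}|\nabla f|$, so \eqref{est:fw} gives
\[
\int|\nabla\theta||\nabla^2w|\lesssim F\Big(\int f^{2/3}|\nabla^2w|^2\Big)^{1/2}\lesssim F\,(bFX)^{1/3}.
\]
The lemma follows from \eqref{est:R}.
\end{proof}

\subsection{Closing the estimates}\label{ss:close}

\begin{proof}[Proof of Proposition \ref{p:main}]
Choose $\Lambda\ge1$ such that $\frac7{12}\beta\Lambda\ge C_1+1$. Adding up Lemmas \ref{l:Z}, \ref{l:N} and \ref{l:Y}, the first one multiplied by $\Lambda$, and recalling that $\mc R\ge1$, we find $c,C_2>0$ such that
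\[
\mc E'+3c\,\mc D\le C_2\,\mc R .
\]
By \eqref{est:b}, we have $\mc R\le\veps^{1/3}\mc D+C_\veps\mc D^{5/6}$. We fix $\veps$ with $C_2\veps^{1/3}\le c$, and use $C_2C_\veps\mc D^{5/6}\le c\,\mc D+C$. This proves the first inequality in \eqref{Riccati}. The second one follows from Lemma \ref{l:static}, as $X\le\mc E\le\Lambda X$.

In particular $\mc E'+c'\mc E^2\le C$ for some $c'>0$. The function $t\mapsto(C/c')^{1/2}+(c't)^{-1}$ satisfies the opposite inequality and tends to $+\infty$ as $t\to0^+$. So it bounds $\mc E$ from above. In view of \eqref{est:X}, this gives \eqref{est:universal}.
\end{proof}

\subsection{Bounds for the density and for higher derivatives}

\begin{proof}[Proof of Proposition \ref{p:class}]
In this proof, membership of a space is meant with a bound as in the statement. The norms in \eqref{hyp:data} control $C_0$ and $\|P(0)\|_{L^2}$, hence $\mc E(0)$. By \eqref{Riccati} and \eqref{est:X},
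\[
u\in L^\infty_T(H^2),\qquad\mc D\in L^1(0,T),\qquad b\in L^2(0,T).
\]

\emph{Density.} Along trajectories, the derivative of $\log\rho$ is $-\dv u\le Cb$, by \eqref{onesided}. So $\rho$ is bounded from above. It follows that $\|P\|_{L^2}^2\le R\|\rho\|_{L^\infty}I$ is integrable in time. Since $K\in L^2$, we get $\vphi\in L^2_T(L^\infty)$. As $|\nabla u|\lesssim\vphi+b$, we conclude that
\[
\nabla u\in L^2_T(L^\infty).
\]
Hence $\rho^{-1}$ is bounded as well. Since $\Phi\ge0$, the minimum principle for \eqref{eq:theta} gives
\begin{equation}\label{minpr}
\theta(t,x)\ge(\min\theta_0)\,\exp\Big(-\beta\int_0^t\|\dv u\|_{L^\infty}\dd\tau\Big),
\end{equation}
and so $\theta^{-1}$ is bounded.

\emph{Velocity.} We now have $\dot u\in L^2_T(L^2)$, hence $\partial_tu=\dot u-u\cdot\nabla u\in L^2_T(L^2)$. Elliptic regularity for \eqref{eq:w} and \eqref{eq:v} gives $w\in L^2_T(H^4)$ and $v\in L^2_T(H^3)$. Thus $\|\Phi(u)\|_{L^{6/5}}\lesssim\|u\|_{H^2}\|u\|_{H^3}$ belongs to $L^2(0,T)$. Testing \eqref{eq:theta} with $\theta$, we get
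\[
\frac{c_v}2\ddt\int\rho\theta^2+\kappa\|\nabla\theta\|_{L^2}^2\le R\|\dv u\|_{L^\infty}\int\rho\theta^2+C\|\Phi(u)\|_{L^{6/5}}\|\theta\|_{H^1}.
\]
By the Gr\"onwall lemma, $\theta\in L^\infty_T(L^2)\cap L^2_T(H^1)$. Therefore $P\in L^2_T(L^6)$, and the Calder\'on-Zygmund inequality gives $v\in L^2_T(W^{3,6})$. Since $H^4\subset W^{3,6}$, we obtain $u\in L^2_T(W^{3,6})\subset L^2_T(W^{2,\infty})$.

\emph{Temperature.} The function $g=\Phi(u)-P\dv u-c_v\rho u\cdot\nabla\theta$ satisfies
\[
\|g\|_{L^2}\lesssim\|u\|_{W^{2,\infty}}\big(\|u\|_{H^2}+\|\theta\|_{L^2}\big)+\|u\|_{H^2}\|\nabla\theta\|_{L^2},
\]
so $g\in L^2_T(L^2)$. Testing $c_v\rho\,\partial_t\theta-\kappa\Delta\theta=g$ with $\partial_t\theta$, we find $\theta\in L^\infty_T(H^1)$ and $\partial_t\theta\in L^2_T(L^2)$. The equation then gives $\theta\in L^2_T(H^2)$.
\end{proof}

\section{Proof of existence}\label{s:exist}

We first treat smooth data, and then obtain the general case by approximation.

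\subsection{The case of smooth initial data}

We write the last two equations of \eqref{eq:sys} as
\begin{equation}\label{eq:Gal}
\Pi(\rho\,\partial_tu)+\mc Lu=\Pi g_1,\qquad c_v\Pi(\rho\,\partial_t\theta)-\kappa\Delta\theta=\Pi g_2,
\end{equation}
where
\[
g_1=-\nabla P-\rho u\cdot\nabla u,\qquad g_2=\Phi(u)-P\dv u-c_v\rho u\cdot\nabla\theta .
\]
Here $\Pi$ is the identity. In order to construct local solutions, we also allow $\Pi$ to be the projection $\Pi_n$ on the Fourier modes of size at most $n$, in which case we require $u=\Pi_nu$ and $\theta=\Pi_n\theta$. In both cases $\rho>0$ solves the exact continuity equation. For an integer $k\ge2$, set
\[
X_k=1+\|\rho\|_{H^{k+2}}^2+\|u\|_{L^2}^2+\|\theta\|_{L^2}^2+\sum_{|\alpha|\le k}\int\big(\mc L\partial^\alpha u\cdot\partial^\alpha u+\kappa|\nabla\partial^\alpha\theta|^2\big).
\]
This is equivalent to $1+\|\rho\|_{H^{k+2}}^2+\|u\|_{H^{k+2}}^2+\|\theta\|_{H^{k+1}}^2$. Set also
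\begin{align*}
\mathfrak m&=\|\rho\|_{L^\infty}+\|\rho^{-1}\|_{L^\infty}+\|u\|_{H^2}+\|\theta\|_{H^1},\\
B&=1+\|u\|_{W^{2,\infty}}+\|\theta\|_{L^\infty}+\|\partial_tu\|_{L^2}+\|\partial_t\theta\|_{L^2}.
\end{align*}

\begin{lemma}\label{l:high}
Smooth solutions of \eqref{eq:Gal} and of the continuity equation satisfy $X_k'\le C B^2X_k$, where $C$ depends only on $k$, on the coefficients and on an upper bound for $\mathfrak m$.
\end{lemma}

\begin{proof}
We use the Moser inequality (see \cite[Chapter 13, Section 3]{T}),
\begin{equation}\label{Moser}
\|\partial^\alpha g\,\partial^{\alpha'}h\|_{L^2}\lesssim\|g\|_{L^\infty}\|h\|_{H^l}+\|h\|_{L^\infty}\|g\|_{H^l}\qquad\text{for }|\alpha|+|\alpha'|\le l .
\end{equation}
Moreover, by interpolation and the embedding $H^{k+2}\subset C^k$, we have for $0\le j\le k$
\[
\|g\|_{C^j}\|h\|_{H^{k-j}}\lesssim\big(\|g\|_{L^\infty}\|h\|_{H^k}\big)^{1-j/k}\big(\|g\|_{H^{k+2}}\|h\|_{L^2}\big)^{j/k}.
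\]
With the Leibniz rule and the Young inequality, this yields, for $|\alpha|\le k$ and $\veps>0$,
\begin{align}
\|gh\|_{H^k}&\lesssim\|g\|_{L^\infty}\|h\|_{H^k}+\|g\|_{H^{k+2}}\|h\|_{L^2},\label{prod}\\
\|[\partial^\alpha,g]h\|_{L^2}&\le\veps\|g\|_{L^\infty}\|h\|_{H^k}+C_\veps\|g\|_{H^{k+2}}\|h\|_{L^2}.\label{comm}
\end{align}

By \eqref{Moser}, the $H^k$ norms of $\nabla P$, $\Phi(u)$, $u\cdot\nabla u$ and $\theta\dv u$ are bounded by $CBX_k^{1/2}$. The same holds for $u\cdot\nabla\theta$, by \eqref{prod}. The last three functions are bounded in $L^2$ in terms of $\mathfrak m$, so \eqref{prod} allows us to multiply them by $\rho$. Hence
\[
\|g_1\|_{H^k}+\|g_2\|_{H^k}\lesssim BX_k^{1/2}.
\]
We apply $\partial^\alpha$ to \eqref{eq:Gal}, test with $\partial^\alpha\partial_tu$ and $\partial^\alpha\partial_t\theta$ respectively, and sum over $|\alpha|\le k$. The projection $\Pi$ drops out. Using \eqref{comm} with $g=\rho$ and $\veps$ small, we obtain
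\[
\ddt\Big(X_k-\|\rho\|_{H^{k+2}}^2\Big)+c\,\big(\|\partial_tu\|_{H^k}^2+\|\partial_t\theta\|_{H^k}^2\big)\le CB^2X_k .
\]
The ellipticity of $\mc L$, together with \eqref{eq:Gal} and \eqref{prod}, gives $\|u\|_{H^{k+4}}\lesssim\|\partial_tu\|_{H^k}+BX_k^{1/2}$. Finally, differentiating the continuity equation and applying \eqref{Moser} to $\nabla u$ and $\rho$, we get
\begin{align*}
\ddt\|\rho\|_{H^{k+2}}^2&\le C\|\nabla u\|_{L^\infty}\|\rho\|_{H^{k+2}}^2+C\|u\|_{H^{k+3}}\|\rho\|_{H^{k+2}}\\
&\le c\,\|\partial_tu\|_{H^k}^2+CB^2X_k .
\end{align*}
The sum of the two inequalities is the claim.
\end{proof}

Let the datum be smooth, with $\rho_0,\theta_0>0$. For fixed $n$, consider the system with $\Pi=\Pi_n$ and datum $(\rho_0,\Pi_nu_0,\Pi_n\theta_0)$. The density is determined from $u$ by the method of characteristics, and $z\mapsto\Pi_n(\rho z)$ is invertible on the range of $\Pi_n$. As usual (compare \cite[Chapter 7]{F}), the contraction principle gives a local smooth solution, which persists as long as $X_2+\|\rho^{-1}\|_{L^\infty}$ stays bounded.

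Testing \eqref{eq:Gal} with $\partial_tu$ and $\partial_t\theta$ shows that $B$, like $\mathfrak m$, is bounded by a function of $X_2+\|\rho^{-1}\|_{L^\infty}$ which does not depend on $n$. Also, $\log\|\rho^{-1}\|_{L^\infty}$ grows at most at the rate $\|\dv u\|_{L^\infty}$. Lemma \ref{l:high} with $k=2$ therefore gives bounds, uniform in $n$, on an interval $[0,T_0]$. The time $T_0>0$ depends only on an upper bound for $X_2(0)+\|\rho_0^{-1}\|_{L^\infty}$. On the same interval, the lemma bounds every $X_k$. By the Ascoli theorem, a subsequence converges to a solution of \eqref{eq:sys} which is bounded in every $H^k$. By the equations, it is also smooth in time. Its temperature is positive by the minimum principle \eqref{minpr}.

Extend this solution to a maximal interval $[0,T^*)$, and suppose that $T^*<\infty$. By Proposition \ref{p:class}, $\mathfrak m$ is bounded on $[0,T^*)$ and $B\in L^2(0,T^*)$. By Lemma \ref{l:high}, $X_2$ is bounded on $[0,T^*)$. Restarting from a time close to $T^*$, we extend the solution beyond $T^*$, which is a contradiction. So smooth data generate global smooth solutions. They satisfy \eqref{est:universal} by Proposition \ref{p:main}.

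\subsection{The general case}

Let the datum satisfy \eqref{hyp:data}. We regularize it by convolution with a nonnegative mollifier. This does not increase any of the norms in \eqref{hyp:data}, and the quantities \eqref{def:MES} converge. Let $(\rho_n,u_n,\theta_n)$ be the corresponding global smooth solutions. By Proposition \ref{p:class}, they are bounded in the class \eqref{class} for every $T$. In addition, $\partial_t\rho_n$ is bounded in $L^\infty_T(H^{-1})$. By the Aubin-Lions lemma \cite{Si} and a diagonal extraction, we may assume that, for every $T$,
\begin{gather*}
u_n\to u\ \text{ in }C([0,T];H^1)\cap L^2_T(C^2),\qquad\theta_n\to\theta\ \text{ in }C([0,T];L^2)\cap L^2_T(H^1),\\
\rho_n\to\rho\ \text{ in }C([0,T];H^{-1})\text{ and weakly-$*$ in }L^\infty_T(L^\infty).
\end{gather*}
The limit satisfies \eqref{class} and the initial conditions.

We have $\Phi(u_n)\to\Phi(u)$ in $L^1_T(L^1)$. Because $P=R\rho\theta$, every other nonlinear expression in \eqref{eq:sys} is the product of $\rho_n$ and of a factor converging strongly in $L^1_T(L^1)$. Hence the limit solves \eqref{eq:sys}. For each $t>0$, we have $u_n(t)\rightharpoonup u(t)$ in $H^2$, $\rho_n(t)\rightharpoonup\rho(t)$ weakly-$*$ in $L^\infty$, and $\theta_n(t)^{3/2}\to\theta(t)^{3/2}$ in $L^1$. So \eqref{est:universal} passes to the limit as well.

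This proves the existence statement of Theorem \ref{th:main}. The regularity statement follows from the previous subsection, once uniqueness is known.

\section{Uniqueness}\label{s:unique}

Let $(\rho_j,u_j,\theta_j)$, $j=1,2$, be two solutions in the class \eqref{class} with the same initial datum. In this section the constants may depend on $T$ and on the norms of both solutions. Since $u_j,\theta_j\in H^1((0,T)\times\T^3)$, we may test the continuity equation with their products with smooth functions. Thus the convective terms in \eqref{eq:sys} equal $\rho_j\dot u_j$ and $c_v\rho_j\dot\theta_j$.

\subsection{Lagrangian formulation}

Since $u_j\in L^2_T(C^2)$, its flow $\psi_j(t)$ is a diffeomorphism of $\T^3$, bounded in $C^2$ together with its inverse, uniformly on $[0,T]$. We set
\[
\ol u_j=u_j\circ\psi_j,\qquad\ol\theta_j=\theta_j\circ\psi_j,\qquad\mathsf J_j=\det D\psi_j,\qquad\text{so that}\quad\psi_j(t,y)=y+\int_0^t\ol u_j(\tau,y)\dd\tau .
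\]
Bounded solutions of the continuity equation with a velocity in $L^1_T(C^1)$ are unique. Hence $\mathsf J_j\,\rho_j\circ\psi_j=\rho_0$. Moreover $\partial_t\ol u_j$ and $\partial_t\ol\theta_j$ belong to $L^2_T(L^2)$, and
\[
V=1+\sum_{j=1,2}\big(\|\ol u_j\|_{W^{2,\infty}}+\|\ol\theta_j\|_{H^2}\big)\in L^2(0,T).
\]

Let $\nabla_{\!j}z=\big(\nabla(z\circ\psi_j^{-1})\big)\circ\psi_j$. Define $\nabla_{\!j}^2$, $\dv_j$ and $\Phi_j$ in the same way, and put
\[
a_j(z,z')=\int\mathsf J_j\,\Big(Q_1(\nabla_{\!j}z,\nabla_{\!j}z')+Q_2(\nabla_{\!j}^2z,\nabla_{\!j}^2z')\Big).
\]
After a change of variables, the momentum and temperature equations read, for almost every $t$ and all $z\in H^2$, $\zeta\in H^1$,
\begin{gather}
\int\rho_0\,\partial_t\ol u_j\cdot z+a_j(\ol u_j,z)=R\int\rho_0\,\ol\theta_j\dv_jz,\label{lag:u}\\
c_v\int\rho_0\,\partial_t\ol\theta_j\,\zeta+\kappa\int\mathsf J_j\,\nabla_{\!j}\ol\theta_j\cdot\nabla_{\!j}\zeta=\int s_j\,\zeta,\label{lag:theta}
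\end{gather}
where $s_j=\mathsf J_j\Phi_j(\ol u_j)-R\rho_0\ol\theta_j\dv_j\ol u_j$. By \eqref{eq:L2} and the $C^2$ bounds on $\psi_j^{\pm1}$,
\begin{equation}\label{coerc}
a_j(z,z)=\int\Phi(z\circ\psi_j^{-1})\gtrsim\|\nabla(z\circ\psi_j^{-1})\|_{H^1}^2\gtrsim\|\nabla z\|_{H^1}^2 .
\end{equation}

\subsection{Difference of solutions in Lagrangian coordinates}

Set
\[
U=\ol u_1-\ol u_2,\qquad\Theta=\ol\theta_1-\ol\theta_2,\qquad\eta(t)=\Big(\int_0^t\|\nabla U\|_{H^1}^2\dd\tau\Big)^{1/2},
\]
and let $e_1=|D(\psi_1-\psi_2)|$ and $e_2=e_1+|D^2(\psi_1-\psi_2)|$. Since $\psi_1-\psi_2=\int_0^tU\dd\tau$, we have
\begin{equation}\label{est:e}
\|e_1\|_{L^6}+\|e_2\|_{L^2}\lesssim\eta .
\end{equation}
The function $\mathsf J_j$ and the coefficients of $\nabla_{\!j}$ are polynomials in the bounded matrices $D\psi_j$ and $(D\psi_j)^{-1}$. Their differences are thus $O(e_1)$. The coefficients of $\nabla_{\!j}^2$ also involve $D^2\psi_j$, and their differences are $O(e_2)$. None of these operators has a term of order zero.

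We subtract the two equations \eqref{lag:u} and take $z=U$:
\[
\frac12\ddt\int\rho_0|U|^2+a_1(U,U)=(a_2-a_1)(\ol u_2,U)+R\int\rho_0\Big(\Theta\dv_1U+\ol\theta_2\,(\dv_1-\dv_2)U\Big).
\]
By \eqref{coerc} and \eqref{est:e}, it follows that
\begin{equation}\label{diff:u}
\ddt\int\rho_0|U|^2+2c\,\|\nabla U\|_{H^1}^2\le C\big(V\eta+\|\Theta\|_{L^2}\big)\|\nabla U\|_{H^1}.
\end{equation}
Next, we have the pointwise bound
\[
|s_1-s_2|\lesssim V\big(|\nabla U|+|\nabla^2U|+|\Theta|\big)+V^2e_2 .
\]
We subtract the two equations \eqref{lag:theta} and take $\zeta=\Theta$. The difference of the conduction coefficients contributes at most $C\|e_1\|_{L^6}\|\nabla\ol\theta_2\|_{L^3}\|\nabla\Theta\|_{L^2}$. Therefore, after decreasing $c$ if necessary,
\begin{equation}\label{diff:theta}
\begin{aligned}
c_v\ddt\int\rho_0\Theta^2+c\,\|\nabla\Theta\|_{L^2}^2&\le CV\eta\,\|\nabla\Theta\|_{L^2}\\
&\quad+C\big(V\|\nabla U\|_{H^1}+V\|\Theta\|_{L^2}+V^2\eta\big)\|\Theta\|_{L^2}.
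\end{aligned}
\end{equation}
We add \eqref{diff:u} and \eqref{diff:theta}, and use the Young inequality and the lower bound on $\rho_0$. The function
\[
\mc Y=\int\rho_0\big(|U|^2+c_v\Theta^2\big)+c\,\eta^2
\]
then satisfies $\mc Y'\le CV^2\mc Y$ and $\mc Y(0)=0$. Since $V^2\in L^1(0,T)$, the Gr\"onwall lemma gives $\mc Y\equiv0$. Thus $\psi_1=\psi_2$, and the two solutions coincide. This completes the proof of Theorem~\ref{th:main}. \qed

\appendix

\section{Isotropic quadratic forms in the second gradient}\label{app}

Let $Q_2$ satisfy \eqref{hyp:Q}. For a unit vector $\xi$, the quadratic form $\eta\mapsto Q_2(\eta\otimes\xi\otimes\xi)$ is positive definite and invariant under the orthogonal maps which fix $\xi$. It is therefore equal to $\mu|\eta|^2+(\nu-\mu)(\xi\cdot\eta)^2$, with $\mu,\nu>0$. By isotropy, $\mu$ and $\nu$ do not depend on $\xi$. This determines the symbol of $\mc L_2$, and \eqref{eq:L2} follows.

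\begin{lemma}\label{l:iso}
Assume that $\nu=1$. There is $a\in[0,5/2]$ such that, for every totally symmetric tensor $T=(T_{ijk})$ with trace $\tau_i=T_{ijj}$,
\[
Q_2(T)=a\,|T|^2+(1-a)\,|\tau|^2 .
\]
\end{lemma}

\begin{proof}
Write $T_{ijk}=T^\circ_{ijk}+\frac15(\delta_{ij}\tau_k+\delta_{ik}\tau_j+\delta_{jk}\tau_i)$. Then $T^\circ$ is trace-free and $|T|^2=|T^\circ|^2+\frac35|\tau|^2$. The two summands range over irreducible representations of $O(3)$, of dimensions $7$ and $3$: the harmonic homogeneous polynomials of degrees $3$ and $1$. By the Schur lemma, $Q_2(T)=a|T^\circ|^2+q|\tau|^2$ for two constants $a$ and $q$, which are nonnegative because $Q_2\ge0$. For $T=\xi\otimes\xi\otimes\xi$ with $|\xi|=1$, this gives $1=\nu=\frac25a+q$. Hence $a\le5/2$ and $q-\frac35a=1-a$.
\end{proof}

\end{document}
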